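\documentclass{article}
\title{Unions of monocolored finite sets\\and the size of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\oo}{\omega}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sg}{{\rm sg}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\qed}{\hfill\fbox{\rule{0pt}{1pt}\hspace{1pt}}\bigskip}
\newcommand{\pf}{\noindent{\bf Proof}\ }

\begin{document}
\maketitle

\begin{abstract}
Let $1\leq n<\oo$. If $2^\oo\geq\oo_n$, then the finite subsets of $\oo_n$ can be colored with countably many colors so that no set is the union of two distinct sets of the same color in more than $2^n-1$ ways. This bound is optimal, and was known only to be consistent. If $2^\oo<\oo_n$, no coloring admits any finite bound. It follows that $2^\oo\leq\oo_n$ if and only if the reals have a countable coloring in which each point is the midpoint of at most $2^n-1$ monocolored pairs.
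\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Given $F:[\kappa]^{<\oo}\to\oo$, a {\sl decomposition} of a finite set $A\subseteq\kappa$ is an unordered pair $\{H,K\}$ with $A=H\cup K$, $H\neq K$ and $F(H)=F(K)$. Komj\'ath and Shelah \cite{KS1} showed that for $\kappa=\oo_n$, whatever $F$ is, some set has $2^n-1$ or more decompositions, and that this is exact for $n=1$. In \cite{KS2} they used historic forcing to obtain, for each $n$, a model of $2^\oo=\oo_n$ in which it is exact. They also raised the lower bound under GCH to
$T_n=\frac12\sum_{i=1}^n{n+i\choose n}{n\choose i}$.

Here we find the optimal bound for every cardinal, in ZFC. Theorem 1 removes the forcing: the bound $2^n-1$ is attained whenever $2^\oo\geq\oo_n$. Theorem 2 shows that no finite bound exists above the continuum. So for $n\geq2$ the hypothesis GCH can be weakened to $2^\oo<\oo_n$, and $T_n$ can be replaced by any natural number. Let $d(\kappa)$ be the least $d\leq\oo$ such that, for some $F:[\kappa]^{<\oo}\to\oo$, every finite set has at most $d$ decompositions. As $d$ is monotone, the two theorems and the lower bound of \cite{KS1} give, for uncountable $\kappa$,
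$$
d(\kappa)=\left\{
\begin{array}{ll}
2^n-1&\mbox{if $\kappa=\oo_n\leq2^\oo$ for some $n<\oo$,}\\
\oo&\mbox{otherwise.}
\end{array}\right.
$$

The problem comes from the study of uniformly antisymmetric functions (see \cite{C2}). Ciesielski and Larson \cite{CL} constructed an $f:{\bf R}\to\oo$ for which all the sets $\{h>0:f(x-h)=f(x+h)\}$ are finite. By \cite{KS1}, they can all be made to have at most one element exactly when CH holds. Theorem 3 extends this to every $n\geq1$: they can all be made to have at most $2^n-1$ elements exactly when $2^\oo\leq\oo_n$. That theorem treats all rational vector spaces, and so settles for which of them, and for which finite $k\geq2$, there is a $k$ sum free partition in the sense of \cite{C1}.

Our coloring uses two earlier ideas. The pairing of points by means of distinct reals (Lemma 2) comes from the case $n=1$ in \cite{KS1}. The descent from $\oo_n$ to $\oo$, fixing one point at each step, goes back to Kuratowski \cite{Ku} and is also used in \cite{KS2}. What is new is that the descent is made with order preserving codes. A disagreement between two decompositions then survives every step, and this allows us to count them (Lemmas 4 and 5).

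\bigskip
\noindent{\bf Notation}
$[S]^{<\oo}$ is the set of finite subsets of $S$, and $\oo_0=\oo$. We write $f|E$ for the restriction of $f$ to $E$ and $f[E]$ for the image of $E$. Sequences of ordinals of length $\oo$ are ordered lexicographically. For ordinals $\alpha,\alpha'$ we let $\sg(\alpha,\alpha')$ be $-1$, $0$ or $1$ according as $\alpha<\alpha'$, $\alpha=\alpha'$ or $\alpha>\alpha'$.

\section{The ZFC result}

\begin{thm}
If $1\leq n<\oo$ and $2^\oo\geq\oo_n$, then there is a function $F:[\oo_n]^{<\oo}\to\oo$ under which every $A\in[\oo_n]^{<\oo}$ has at most $2^n-1$ decompositions.
\end{thm}

We start with a folklore fact, proved by the same kind of induction as the Milner--Rado paradox \cite{MR}.

\begin{lem}
If $\lambda$ is an infinite cardinal and $\eta<\lambda^+$, there is a strictly increasing map from $\eta$ into the set of eventually zero sequences $\oo\to\lambda$.
\end{lem}

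\pf
We use induction on $\eta$, the case $\eta\leq1$ being clear. If $\eta>1$, split $\eta$ into consecutive intervals $I_j$ ($j<\mu$), each of order type less than $\eta$. This can be done with $\mu=2$ if $\eta$ is a successor, and with $\mu=\cf(\eta)\leq\lambda$ if it is a limit. Take a map $e_j$ as required on each $I_j$, and send $\alpha\in I_j$ to the sequence consisting of $j$ followed by $e_j(\alpha)$.
\qed

For $i<n$ and $\xi<\oo_{i+1}$ apply Lemma 1 with $\lambda=\oo_i$ and $\eta=\xi+1$, and let
$$
\langle h_i(\xi,\alpha,k):k<\oo\rangle
$$
be the sequence assigned to $\alpha\leq\xi$. For $\xi<\alpha<\oo_{i+1}$ put $h_i(\xi,\alpha,k)=0$. Thus $h_i$ takes values in $\oo_i$, and we have the following.
\begin{itemize}
\item[$(*)$] If $\alpha,\alpha'\leq\xi$, then $\sg(\alpha,\alpha')$ is the first nonzero term of the sequence
$\langle\sg(h_i(\xi,\alpha,k),h_i(\xi,\alpha',k)):k<\oo\rangle$, and is $0$ if there is no such term.
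\end{itemize}
For $H\in[\oo_n]^{<\oo}$ define $C_n(H)=H$ and, for $i=n-1,\dots,0$,
$$
C_i(H)=\{h_i(\xi,\alpha,k):\xi,\alpha\in C_{i+1}(H),\ k<\oo\}.
$$
Each $C_i(H)$ is a finite subset of $\oo_i$, and $E\subseteq H$ implies $C_i(E)\subseteq C_i(H)$.

Using $2^\oo\geq\oo_n$, choose distinct functions $r_\alpha:\oo\to2$ for $\alpha<\oo_n$. Let $\ell(H)$ be the least $\ell$ for which the sequences $r_\alpha|\ell$ ($\alpha\in H$) are distinct.

\bigskip
\noindent{\bf Definition}
The sets $H,K\in[\oo_n]^{<\oo}$ are {\sl similar} if there are order preserving bijections $\pi_i:C_i(H)\to C_i(K)$ ($i\leq n$) such that
\begin{itemize}
\item[(a)] $\pi_i(h_i(\xi,\alpha,k))=h_i(\pi_{i+1}(\xi),\pi_{i+1}(\alpha),k)$ for $i<n$, $\xi,\alpha\in C_{i+1}(H)$ and $k<\oo$;
\item[(b)] $\pi_0$ is the identity;
\item[(c)] $\ell(H)=\ell(K)$, and $r_{\pi_n(\alpha)}|\ell(H)=r_\alpha|\ell(H)$ for $\alpha\in H$.
\end{itemize}

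This is an equivalence relation. The class of $H$ is determined by the numbers $|C_i(H)|$ and $\ell(H)$, the set $C_0(H)\subseteq\oo$, the list of the $r_\alpha|\ell(H)$ in the order of $H$, and the tables of the functions $h_i$ on $C_{i+1}(H)^2\times\oo$, where the members of each $C_j(H)$ are replaced by their positions in it. Only finitely many entries of these tables are nonzero, so there are countably many classes. Choose $F:[\oo_n]^{<\oo}\to\oo$ so that $F(H)=F(K)$ if and only if $H$ and $K$ are similar.

\bigskip
Fix $A\in[\oo_n]^{<\oo}$. A {\sl solution} is an ordered pair $D=(H,K)$ with $H\cup K=A$ and $F(H)=F(K)$. The pair $(A,A)$ is allowed. We write $H_D$ for $H$, and $\pi^D_i$ for the (unique) maps witnessing that $H$ and $K$ are similar. We abbreviate $\pi^D_n:H\to K$ to $\pi^D$. Our aim is to show that there are fewer than $2^{n+1}$ solutions.

\begin{lem}
There are a family $\PP$ of disjoint two-element subsets of $A$ and, for each solution $D$, a subfamily $S(D)\subseteq\PP$, such that
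\begin{itemize}
\item[{\rm(1)}] if $P\in S(D)$, then exactly one element of $P$ is in $H_D$, and $\pi^D$ sends it to the other element of $P$;
\item[{\rm(2)}] every element of $A\setminus\bigcup S(D)$ is in $H_D$ and is fixed by $\pi^D$;
\item[{\rm(3)}] the families $S(D)$ are linearly ordered by inclusion.
\end{itemize}
\end{lem}

\pf
For $\alpha,\beta\in A$ write $\alpha\sim_\ell\beta$ if $r_\alpha|\ell=r_\beta|\ell$. Let $\ell_0$ be least such that all classes of $\sim_{\ell_0}$ have at most two elements, and let $\PP$ consist of those with exactly two.

Let $D$ be a solution and $\ell=\ell(H_D)$. The sets $\{\alpha,\pi^D(\alpha)\}$ ($\alpha\in H_D$) cover $A$. By (c) each of them lies in a single class of $\sim_\ell$, while distinct elements of $H_D$ are inequivalent. So these sets are precisely the classes of $\sim_\ell$, and each contains just one element of $H_D$. In particular $\ell\geq\ell_0$. Let $S(D)$ be the family of two-element classes of $\sim_\ell$. Then (1) and (2) hold. Since $\sim_\ell$ gets finer as $\ell$ grows, we have $S(D)\subseteq\PP$ and (3).
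\qed

By Lemma 2, $H_D$ contains $A\setminus\bigcup\PP$ and meets every $P\in\PP$. For $y\in H_D\cap P$, either $H_D\cap P=P$ and $\pi^D(y)=y$, or $H_D\cap P=\{y\}$ and $\pi^D(y)$ is the other element of $P$. Hence $D$ is determined by the sets $H_D\cap P$ ($P\in\PP$).

We say that solutions $D,D'$ {\sl agree on} $E\subseteq A$ if $E\subseteq H_D\cap H_{D'}$ and $\pi^D|E=\pi^{D'}|E$. In that case $H_D\cap P=H_{D'}\cap P$ for every $P\in\PP$ that meets $E$. Also, by (a) and downward induction on $i$, the maps $\pi_i^D$ and $\pi_i^{D'}$ coincide on $C_i(E)$ for every $i\leq n$.

\bigskip
\noindent{\bf Definition}
Let $D,D'$ agree on $E$ and let $i\leq n$. An {\sl $(E,i)$-conflict} of $D,D'$ is a quadruple $(y,y',\alpha,\alpha')$ such that
\begin{itemize}
\item $P=\{y,y'\}\in\PP$, $y\in H_D$, $y'\in H_{D'}$, and $H_D\cap P\neq H_{D'}\cap P$;
\item $\alpha\in C_i(E\cup\{y\})$ and $\alpha'\in C_i(E\cup\{y'\})$;
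\item $\sg(\alpha,\alpha')\neq\sg(\pi_i^D(\alpha),\pi_i^{D'}(\alpha'))$.
\end{itemize}
The set $E$ is {\sl $i$-good} if any two distinct solutions that agree on $E$ have an $(E,i)$-conflict.

\bigskip
Note that the pair $P$ in an $(E,i)$-conflict is disjoint from $E$. By (b), there are no $(E,0)$-conflicts.

\begin{lem}
The empty set is $n$-good.
\end{lem}

\pf
If $D\neq D'$, there is $P\in\PP$ for which $H_D\cap P$ and $H_{D'}\cap P$ differ. Both are nonempty, so we can write $P=\{y,y'\}$ with $y\in H_D$ and $y'\in H_{D'}$. If both intersections are singletons, then $\pi^D(y)=y'$ and $\pi^{D'}(y')=y$. Otherwise exactly one of them is $P$, and then $\pi^D(y)=\pi^{D'}(y')$. In either case $(y,y',y,y')$ is an $(\emptyset,n)$-conflict.
\qed

\begin{lem}
Suppose that $i<n$, that $E$ is $(i+1)$-good, and that some two distinct solutions agree on $E$. Then there is $\{z,z'\}\in\PP$, disjoint from $E$, such that both $E\cup\{z\}$ and $E\cup\{z'\}$ are $i$-good.
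\end{lem}

\pf
Consider all $(E,i+1)$-conflicts, of all pairs of solutions that agree on $E$. There is at least one, and there are only finitely many. Among them choose $(z,z',\xi,\xi')$ with $\min(\xi,\xi')$ as large as possible. We show that $E^+=E\cup\{z\}$ is $i$-good. The proof for $E\cup\{z'\}$ is the same, with $\xi'$ in place of $\xi$.

Let $D\neq D'$ agree on $E^+$. They agree on $E$, so they have an $(E,i+1)$-conflict $(y,y',\alpha,\alpha')$, and $\min(\alpha,\alpha')\leq\xi$ by our choice. Put $\beta=\pi^D_{i+1}(\alpha)$ and $\beta'=\pi^{D'}_{i+1}(\alpha')$, so that
$$
\sg(\alpha,\alpha')\neq\sg(\beta,\beta').
$$
As $\xi\in C_{i+1}(E^+)$, the maps $\pi^D_{i+1}$ and $\pi^{D'}_{i+1}$ send $\xi$ to the same ordinal $\eta$. Both maps preserve order. So $\alpha\leq\xi<\alpha'$ would give $\beta\leq\eta<\beta'$, and $\alpha'\leq\xi<\alpha$ would give $\beta'\leq\eta<\beta$. Each of these contradicts the displayed inequality. Therefore $\alpha,\alpha'\leq\xi$, and consequently $\beta,\beta'\leq\eta$.

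Applying $(*)$ to $\xi$ and to $\eta$, we find $k<\oo$ with
$$
\sg\bigl(h_i(\xi,\alpha,k),h_i(\xi,\alpha',k)\bigr)\neq
\sg\bigl(h_i(\eta,\beta,k),h_i(\eta,\beta',k)\bigr).
$$
Set $\gamma=h_i(\xi,\alpha,k)$ and $\gamma'=h_i(\xi,\alpha',k)$. Then $\gamma\in C_i(E^+\cup\{y\})$ and $\gamma'\in C_i(E^+\cup\{y'\})$. By (a), $\pi_i^D(\gamma)=h_i(\eta,\beta,k)$ and $\pi_i^{D'}(\gamma')=h_i(\eta,\beta',k)$. Hence $(y,y',\gamma,\gamma')$ is an $(E^+,i)$-conflict of $D,D'$.
\qed

For $E\subseteq H_D$ let $u(D,E)$ be the number of elements of $E$ fixed by $\pi^D$. For $E\subseteq A$ put
$$
W(E)=\sum\{2^{-u(D,E)}:D\mbox{ is a solution and }E\subseteq H_D\}.
$$

\begin{lem}
If $i\leq n$ and $E$ is $i$-good, then $W(E)<2^{i+1}$.
\end{lem}

\pf
Suppose first that no two distinct solutions agree on $E$. If $E\subseteq H_D$, the set of elements of $E$ fixed by $\pi^D$ is $E\setminus\bigcup S(D)$, and by Lemma 2 this set determines $\pi^D|E$. So these sets are different for different $D$. They form a chain by Lemma 2(3), hence their sizes $u(D,E)$ are different too. This gives
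$$
W(E)\leq1+2^{-1}+\cdots+2^{-|E|}<2.
$$

We now use induction on $i$. As there are no $(E,0)$-conflicts, the case $i=0$ is covered by the previous paragraph. Let $i>0$. We may assume that some two distinct solutions agree on $E$. Lemma 4 then gives $\{z,z'\}\in\PP$, disjoint from $E$, such that $E\cup\{z\}$ and $E\cup\{z'\}$ are $(i-1)$-good. We claim that
$$
W(E)=W(E\cup\{z\})+W(E\cup\{z'\}).
$$
Indeed, let $E\subseteq H_D$. If $H_D$ contains just one of $z,z'$, then $\pi^D$ moves that point, so $D$ occurs in one of the sums on the right, with weight $2^{-u(D,E)}$. Otherwise $H_D$ contains both points and $\pi^D$ fixes both, so $D$ occurs in both sums, each time with weight $2^{-u(D,E)-1}$. This proves the claim, and the inductive hypothesis yields $W(E)<2^i+2^i$.
\qed

We can now finish the proof of Theorem 1. The number of solutions is $W(\emptyset)$, so by Lemmas 3 and 5 it is at most $2^{n+1}-1$. One solution is $(A,A)$, and each decomposition of $A$ accounts for two others. Thus $A$ has at most $2^n-1$ decompositions.
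\qed

\section{Above the continuum}

\begin{thm}
If $\kappa>2^\oo$, $F:[\kappa]^{<\oo}\to\oo$ and $1\leq k<\oo$, then some $A\subseteq\kappa$ of size $2k+1$ has at least $k+1$ decompositions.
\end{thm}

\pf
As in \cite{KS2}, we work in an end-homogeneous set given by the Erd\H{o}s--Rado argument \cite{ER}, which we recall. For countable $X\subseteq\kappa$, the {\sl type} of $y\in\kappa\setminus X$ over $X$ is the function $s\mapsto F(s\cup\{y\})$ on $[X]^{<\oo}$. There are at most $2^\oo$ types over $X$. Closing off in $\oo_1$ steps, we obtain $M\subseteq\kappa$ of size $2^\oo$ such that, for each countable $X\subseteq M$, every type over $X$ realized in $\kappa\setminus X$ is realized in $M\setminus X$. Fix $y\in\kappa\setminus M$. By recursion choose distinct $x_\alpha\in M$ ($\alpha<\oo_1$) so that $x_\alpha$ has the same type as $y$ over $\{x_\beta:\beta<\alpha\}$.

Let $B_\nu=\{x_{\oo\cdot\nu+j}:j<k\}$ for $\nu<\oo_1$. There are $\mu<\nu$ with $F(B_\mu\cup\{y\})=F(B_\nu\cup\{y\})$. Put $K=B_\nu\cup\{y\}$ and $A=B_\mu\cup K$. Every $x\in K$ has the same type over $B_\mu$ as $y$, so
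$$
F(B_\mu\cup\{x\})=F(B_\mu\cup\{y\})=F(K).
$$
Hence the $k+1$ pairs $\{B_\mu\cup\{x\},K\}$ ($x\in K$) are distinct decompositions of $A$.
\qed

\section{The vector space result}

If $V$ is a vector space over the rationals, $f:V\to\oo$ and $x\in V$, let $S_x$ be the set of unordered pairs $\{v,w\}$ with $v\neq w$, $v+w=2x$ and $f(v)=f(w)$.

\begin{thm}
For $1\leq n<\oo$ and a vector space $V$ over the rationals, the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $|V|\leq\oo_n$ and $|V|\leq2^\oo$.
\item[{\rm(ii)}] There is $f:V\to\oo$ with $|S_x|\leq2^n-1$ for all $x\in V$.
\item[{\rm(iii)}] There is $f:V\to\oo$ with $|S_x|<2^{n+1}-1$ for all $x\in V$.
\end{itemize}
In particular, for $V={\bf R}$ each of {\rm(ii)} and {\rm(iii)} is equivalent to $2^\oo\leq\oo_n$.
\end{thm}

\pf
Assume (i). We transfer the coloring to $V$ as in \cite{KS1}. Let $\oo_m=\min(\oo_n,2^\oo)$, so that $1\leq m\leq n$, and let $F$ be the coloring of $[\oo_m]^{<\oo}$ constructed in Section 1. Index a basis of $V$ by a subset of $\oo_m$. The support of a vector is the set of indices at which its coefficient is nonzero. Let $f(v)$ code the $F$-value of the support of $v$, together with the list of the nonzero coefficients of $v$ in the order of their indices.

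Suppose that $\{v,w\}\in S_x$, and let $H,K$ be the supports of $v,w$. Then $F(H)=F(K)$, and $H\neq K$ because $v\neq w$. The order preserving bijection $H\to K$ matches equal coefficients. By Lemma 2, applied to $A=H\cup K$, it fixes every element of $H\cap K$. So $v$ and $w$ have the same coefficients on $H\cap K$, and the support of $x$ is $H\cup K$. Moreover, the coefficients of $v$ are those of $x$ on $H\cap K$ and twice those of $x$ on $H\setminus K$, and similarly for $w$. Thus $\{v,w\}\mapsto\{H,K\}$ is a one-to-one map from $S_x$ into the set of decompositions of the support of $x$. This gives $|S_x|\leq2^m-1\leq2^n-1$, so (ii) holds.

Clearly (ii) implies (iii). Finally, assume that (i) fails and let $f:V\to\oo$. If $|V|\geq\oo_{n+1}$, then $|S_x|\geq2^{n+1}-1$ for some $x$; this is Theorem 5 of \cite{KS1}. If $|V|>2^\oo$, we follow the proof of Theorem 7 there. Take linearly independent vectors $b_\alpha$ ($\alpha<(2^\oo)^+$) and color each pair $\beta<\alpha$ by $f(b_\alpha-b_\beta)$. The Erd\H{o}s--Rado theorem $(2^\oo)^+\to(\oo_1)^2_\oo$ gives a homogeneous set $\alpha_0<\alpha_1<\cdots<\alpha_\oo$. For $x=\frac12(b_{\alpha_\oo}-b_{\alpha_0})$, the set $S_x$ contains all the pairs $\{b_{\alpha_j}-b_{\alpha_0},\,b_{\alpha_\oo}-b_{\alpha_j}\}$ with $0<j<\oo$, so it is infinite. In both cases (iii) fails.
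\qed

\end{document}
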